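\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Def}{Def}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
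\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tcY}{\widetilde{\cY}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\sm}{\mathrm{sm}}

\title{Smoothing Gorenstein $3$-fold singularities with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an isolated Gorenstein canonical $3$-fold singularity with an action of $\CC^\times$ that preserves a volume form. The quotient is a Du Val singularity. We show that the equivariant smoothing components of $X$ correspond to an explicit set of double cosets in the Weyl group of the quotient. If the quotient has type A, or if the action is semi-free, every deformation is equivariant and we obtain all smoothing components. This extends Altmann's classification of the smoothings of toric singularities to singularities with a one-dimensional torus of symmetries.

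For semi-free actions we also compute the Betti numbers of the Milnor fibres. We find that the rank of the intersection form depends on the smoothing: it can be zero for one smoothing and arbitrarily large for another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The results and their context}

Which isolated Gorenstein canonical $3$-fold singularities are smoothable, and in how many ways? The smoothing theorems for Calabi--Yau $3$-folds of Gross~\cite{Gross}, Namikawa~\cite{Namikawa}, Imagi~\cite{Imagi} and Wuebben~\cite{Wuebben} all need local information of this kind. Beyond complete intersections, singularities of codimension at most $3$ and cones over del Pezzo surfaces, the main result is that of Altmann~\cite{Altmann}. It says that the smoothing components of a toric singularity correspond to the Minkowski decompositions of its polygon into unit segments and unimodular triangles. Ilten and Vollmert~\cite{IV} construct deformations of varieties with a torus action of complexity one, but to our knowledge the smoothing components had not been classified even in complexity one.

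We study the problem for actions of complexity two: we only ask for a copy of $\CC^\times$ that preserves a volume form. Theorem~\ref{thm:main} classifies the equivariant smoothings of all such singularities. Theorem~\ref{thm:equivariant} shows that there are no other smoothings in two cases, the first of which contains all toric singularities. Theorem~\ref{thm:topology} describes the Milnor fibres in the second case.

\begin{rem}
Our results have two limits. If the quotient has type D or E and the action has nontrivial finite stabilizers, we classify the equivariant smoothings only. Also, we do not determine the scheme structure of the deformation space.
\end{rem}

\subsection{Smoothing components}

\begin{dfn}\label{dfn:germ}
Write $\TT=\CC^\times$. A \emph{Calabi--Yau $\TT$-germ} is a Gorenstein canonical $3$-fold germ $x\in X$, smooth outside $x$, with a faithful action of $\TT$ that fixes $x$ and a generator $\Omega$ of $\omega_X$. The action is \emph{semi-free} if every stabilizer is trivial or equal to $\TT$.
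\end{dfn}

\begin{nota}\label{nota:roots}
Let $y\in Y$ be a Du Val singularity, $\tY\to Y$ its minimal resolution, and $E=E_1\cup\dots\cup E_r$ the exceptional curve. We denote by $\Phi$ the root system, by $\alpha_1,\dots,\alpha_r$ the simple roots, by $Q\subset P$ the root and weight lattices, and by $W$ the Weyl group. Roots have square $2$. We identify $\Pic\tY$ with $P$ by the rule
\[
\deg\cO(\nu)|_{E_i}=(\nu,\alpha_i)
\]
Thus $\cO(E_i)=\cO(-\alpha_i)$. We write $\nu^+$ for the dominant element of $W\nu$, and $\nu\leq\nu'$ if $\nu'-\nu$ is a sum of positive roots. For dominant $\gamma$, the set of weights of the irreducible representation of highest weight $\gamma$ is
\[
\Pi(\gamma)=\{\nu\in P\mid\nu^+\leq\gamma\}
\]
A set $I$ of simple roots generates $\Phi_I$, $Q_I$ and $W_I$. Contracting the corresponding curves on $\tY$ gives a surface $Y_I$ with $\Cl Y_I=P/Q_I$.
\end{nota}

Let $X$ be a Calabi--Yau $\TT$-germ and $R_k$ the module of functions of weight $k$. By Lemma~\ref{lem:structure}, the quotient $Y=\Spec R_0$ is smooth or Du Val, and
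\[
Y_+=\Proj\bigoplus_{k\geq0}R_k=Y_I\qquad Y_-=\Proj\bigoplus_{k\geq0}R_{-k}=Y_J
\]
for some $I$ and $J$.

\begin{dfn}\label{dfn:data}
The \emph{root data} of $X$ consist of $I$, $J$ and:
\begin{enumerate}[(i)]
\item Weights $\lambda,\mu\in P$ that represent the classes of $\cO_{Y_+}(1)$ and $\cO_{Y_-}(1)$;
\item The class $\gamma\in P$ of the strict transform $\tC\subset\tY$ of $C$, where $C\subset Y$ is the image of the $1$-dimensional part of the fixed locus of $\TT$.
\end{enumerate}
The curve $C$ can be empty, and $\gamma$ is dominant. We denote by $\overline\lambda$ and $\overline\mu$ the orthogonal projections of $\lambda$ to $\Phi_I^\perp$ and of $\mu$ to $\Phi_J^\perp$.
\end{dfn}

\begin{dfn}\label{dfn:admissible}
For $w\in W$, let $\Psi_w$ be the set of roots in the linear span of $\Phi_I\cup w\Phi_J$, and $\nu_w$ the orthogonal projection of $-\lambda-w\mu$ to $\Psi_w^\perp$. We say that $w$ is \emph{admissible} if the following hold.
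\begin{enumerate}[(a)]
\item Every irreducible component of $\Psi_w$ is of one of two kinds:
\begin{itemize}
\item it lies in both $\Phi_I$ and $w\Phi_J$;
\item it has type $\mathrm{A}_{a+b-1}$, it lies in one of $\Phi_I$ and $w\Phi_J$, it meets the other in $\mathrm{A}_{a-1}\times\mathrm{A}_{b-1}$, and $\overline\lambda+w\overline\mu$ takes the values $\pm\frac1{ab}$ on its remaining roots.
\end{itemize}
\item $\nu_w+\lambda+w\mu$ lies in the lattice generated by $\Psi_w$.
\item $\nu_w\in\Pi(\gamma)$.
\end{enumerate}
These conditions only depend on the double coset $W_IwW_J$.
\end{dfn}

Let $\Def^\TT X$ be the base of the miniversal equivariant deformation of $X$, with $\TT$ acting trivially on the base. A \emph{smoothing component} is an irreducible component over which the general fibre is smooth.

\begin{thm}\label{thm:main}
Let $X$ be a Calabi--Yau $\TT$-germ. The smoothing components of $\Def^\TT X$ are in natural bijection with the admissible double cosets in $W_I\backslash W/W_J$.
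\end{thm}

\begin{thm}\label{thm:equivariant}
If $Y$ has type $\mathrm{A}$, or if the action is semi-free, then $\Def^\TT X=\Def X$.
\end{thm}

The action is semi-free exactly when $I=J=\varnothing$. In that case $\lambda$ and $\mu$ can be any strictly dominant weights, and $C$ any reduced curve, subject to $\lambda+\mu+\gamma\in Q$; see Lemma~\ref{lem:existence}. We write $X=X(\lambda,\mu,C)$.

\begin{cor}\label{cor:semifree}
The smoothing components of $X(\lambda,\mu,C)$ correspond to the elements of
\[
\{w\in W\mid-\lambda-w\mu\in\Pi(\gamma)\}
\]
This set is closed upwards in the Bruhat order. In particular, denoting by $w_0$ the longest element, $X$ is smoothable if and only if $(-\lambda-w_0\mu)^+\leq\gamma$.
\end{cor}

The weights $(\lambda+w\mu)^+$ are familiar from the work of Parthasarathy, Ranga Rao and Varadarajan on tensor products~\cite{PRV}.

\begin{exa}\label{exa:A1}
Let $Y$ be the quadric cone and $\varpi$ the fundamental weight. Take $\lambda=m\varpi$, $\mu=n\varpi$, and for $C$ a union of $k$ lines, where $m\geq n\geq1$ and $m+n+k$ is even. The singularity is weighted homogeneous. It has no smoothing if $k<m-n$, one smoothing component if $m-n\leq k<m+n$, and two if $k\geq m+n$.

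The values $(m,n,k)=(3,1,0)$, $(2,2,0)$, $(2,1,1)$, $(1,1,2)$ give the anticanonical cones over $\mathbb{F}_1$, $\PP^1\times\PP^1$ and the del Pezzo surfaces of degrees $7$ and $6$. We get $0$, $1$, $1$ and $2$ components, in agreement with~\cite{Altmann}.
\end{exa}

\subsection{The topology of the smoothings}

\begin{thm}\label{thm:topology}
Let $X=X(\lambda,\mu,C)$ with $r\geq1$, and let $w$ be admissible. The general fibre of the corresponding component is an affine conic bundle over the Milnor fibre of $Y$, whose discriminant is a smooth curve $\Gamma$. Denoting by $M$ the Milnor fibre of the component:
\begin{enumerate}[(1)]
\item $b_1(M)=0$, $b_2(M)=r-1+b_0(\Gamma)$ and $b_3(M)=r+b_1(\Gamma)$;
\item The rank of the intersection form on $H_3(M)$ is twice the sum of the genera of the components of $\Gamma$;
\item If $m_p$ is the Milnor number of $\tC$ at $p$, the Euler numbers are
\[
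e(M)=e(\Gamma)=\sum_{p\in\tC\cap E}(1-m_p)+|\lambda+w\mu|^2-|\gamma|^2
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rank}
In Example~\ref{exa:A1} take $k=m+n$. The two Milnor fibres have
\[
(b_2,b_3)=(m+n,\,1)\qquad\text{and}\qquad(b_2,b_3)=(1,\,2mn-m-n+2)
\]
and their intersection forms have ranks $0$ and $2(m-1)(n-1)$.
\end{cor}

\begin{rem}
A weighted homogeneous isolated Gorenstein canonical $3$-fold singularity is expected to define a superconformal field theory, whose Coulomb branch is read off from the miniversal deformation~\cite{CXYYZ}. For complete intersections, the dimension of that branch is half the rank of the intersection form. By Corollary~\ref{cor:rank}, in general this number is not an invariant of the singularity.
\end{rem}

\subsection{Some ideas of the proof}

Deformations of $X$ are obstructed, but those of the crepant partial resolutions $Y_+$ and $Y_-$ are not. We therefore deform these two surfaces and blow down. An equivariant deformation of $X$ gives two simultaneous partial resolutions of the same deformation of $Y$, and $w$ is their relative position. The only further datum is the product of functions of weights $1$ and $-1$, which amounts to a deformation of $C$ in a divisor class that depends on $w$. After a sequence of flops this class is nef, and it is then easy to decide whether $C$ deforms. The answer is condition~(c). Conditions~(a) and~(b) express smoothness over the singular points that survive in the deformation of $Y$.

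\subsection{Plan of the paper}

Section~\ref{sec:quotients} describes $X$ in terms of its root data. In Section~\ref{sec:infinitesimal} we prove Theorem~\ref{thm:equivariant}. Section~\ref{sec:standard} constructs equivariant deformations and shows that all one-parameter equivariant deformations arise from the construction. Theorems~\ref{thm:main} and~\ref{thm:topology} are proved in Sections~\ref{sec:main} and~\ref{sec:topology}. Appendix~\ref{sec:DuVal} collects the facts that we use on Du Val singularities.

\subsection{Notation and conventions}

We work over $\CC$. A germ with a $\TT$-action is a germ defined by semi-invariant equations in a representation of $\TT$. The algebra $R=\bigoplus R_k$ is then finitely generated over the local ring $R_0$, and we represent $X$ by $\Spec R$. Equivariant deformations of $X$ are the same as graded deformations of $R$. When dealing with formal deformations we complete $R_0$, and when discussing topology we take analytic representatives, in both cases without changing notation.

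We write $Y^*=Y\smallsetminus\{y\}$ and $\Delta=\Spec\CC[[t]]$. A \emph{smoothing} is a deformation over $\Delta$ with regular generic fibre. If $\cY$ is a family, $\cY^\sm$ is the set of smooth points of its fibres.

\section{The two quotients}\label{sec:quotients}

\subsection{Statement of purpose}

We show how to recover $X$ from $Y_+$, $Y_-$ and $C$. The description is a special case of that of Altmann and Hausen~\cite{AH}; we prove the form that we need.

\subsection{The structure of $X$}

Let $X_+\subset X$ be the open set where some function of positive weight does not vanish, and define $X_-$ in the same way with negative weights. These sets are smooth, and $Y_\pm=X_\pm/\TT$.

\begin{lem}\label{lem:structure}
Let $X$ be a Calabi--Yau $\TT$-germ.
\begin{enumerate}[(1)]
\item $Y$ is smooth or Du Val, and $Y_\pm\to Y$ are crepant partial resolutions with singularities of type $\mathrm{A}$.
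\item For $k\geq0$ we have $R_{\pm k}=H^0(Y_\pm,\cO(k))$ and $H^1(Y_\pm,\cO(k))=0$.
\item Over $Y^*$, the product $R_1\otimes R_{-1}\to R_0$ is a section $f$ of $\cO(-\lambda-\mu)$ with reduced divisor $C\cap Y^*$. If $u$ and $v$ are local generators of $R_1$ and $R_{-1}$, then $X$ has local equation $uv=f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a rational function of weight $1$. Since $\Omega$ is invariant, it has the form $\frac{du}{u}\wedge\omega$, with $\omega$ a $2$-form on the rational quotient. If no negative weights occurred, the $u$-adic valuation would have a centre on $X$, and $\Omega$ would have a pole along it. This is impossible because $X$ is canonical. By symmetry, weights of both signs occur, so $Y$ is a normal surface and $Y_\pm\to Y$ are projective and birational.

The stabilizer of a point of $X_\pm$ is finite cyclic. It acts faithfully on a slice, preserving the $2$-form obtained by contracting $\Omega$ with the generator of the action. Hence $Y_\pm$ has singularities of type A and trivial canonical class, and (1) follows. We also see that only finitely many orbits have a nontrivial stabilizer, so that $\cO(k)$ is the $k$-th reflexive power of $\cO(1)$.

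Some power of any section of $\cO_{Y_\pm}(k)$ lies in $R$, and $R$ is normal. This proves the first part of (2), and the second is Kawamata--Viehweg vanishing. Over $Y^*$ the modules $R_k$ and $R_{-k}$ are therefore generated by $u^k$ and $v^k$, which gives the equation in (3). The divisor of $f$ is reduced because $X$ is smooth there, and the fixed locus is $u=v=f=0$.
\end{proof}

\begin{lem}\label{lem:existence}
Let $Y$ be a Du Val singularity, $\lambda$ and $\mu$ strictly dominant weights, and $C\subset Y$ a reduced curve such that $\lambda+\mu+\gamma\in Q$. There is a unique semi-free Calabi--Yau $\TT$-germ $X(\lambda,\mu,C)$ with these data.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:structure}. Write $\lambda+\mu+\gamma=\sum z_i\alpha_i$. All $z_i$ are positive, so $\tC+\sum z_iE_i$ is the divisor of a section $f$ of $\cO(-\lambda-\mu)$ on $\tY$. Let $\widehat X$ be the hypersurface $uv=f$ in the total space of $\cO(-\lambda)\oplus\cO(-\mu)$. It has compound A singularities and, by adjunction, an invariant volume form. It is smooth outside the copy of $E$ in the zero section.

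The bundles $\cO(\lambda)$ and $\cO(\mu)$ are ample and globally generated. Hence $\widehat X\to X=\Spec H^0(\widehat X,\cO)$ is projective, contracts $E$, and is an isomorphism elsewhere. So $X$ is Gorenstein and canonical, with an isolated singularity and the given data.
\end{proof}

\section{Infinitesimal deformations of $X$}\label{sec:infinitesimal}

\subsection{Statement of purpose}

By Rim's theorem~\cite{Rim}, $\TT$ acts on the formal miniversal deformation of $X$, and $\Def^\TT X$ is the fixed locus in the base. To prove Theorem~\ref{thm:equivariant} it is thus enough to show that $\TT$ acts trivially on the tangent space $T^1_X$. We deduce this from a vanishing statement on $Y_\pm$. In this section we regard $Y_\pm$ as the smooth orbifolds $[X_\pm/\TT]$.

\subsection{Proof of Theorem~\ref{thm:equivariant}}

\begin{lem}\label{lem:Bott}
If $Y$ has type $\mathrm{A}$, or if the action is semi-free, then $H^1(Y_\pm,T_{Y_\pm}\otimes\cO(k))=0$ for $k>0$.
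\end{lem}

\begin{proof}
In the first case $Y_\pm$ is toric, and we let $D=\sum D_i$ be the toric boundary. In the second case $Y_\pm=\tY$, and we let $D=E$. Since the canonical class is trivial, there is an exact sequence
\[
0\to T_{Y_\pm}(-\log D)\to T_{Y_\pm}\to\bigoplus\omega_{D_i}\to0
\]
Each $D_i$ is affine, or else proper with $\cO(k)$ of positive degree on it. Hence $H^1(\omega_{D_i}\otimes\cO(k))=0$.

In the first case $T_{Y_\pm}(-\log D)$ is trivial, and Lemma~\ref{lem:structure}(2) applies. In the second case $H^1(T_{\tY}(-\log E))=0$ and $\cO(k)$ is globally generated, see \S\ref{sec:known}. The functor $H^1$ is right exact on coherent sheaves on $\tY$, so the vanishing persists after twisting by $\cO(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
Write $U=X\smallsetminus\{x\}$ and let $T$ be its tangent sheaf. Since $X$ is normal, $T^1_X$ injects into $H^1(U,T)$. By symmetry it suffices to show that the part $H^1(U,T)_k$ of weight $k>0$ vanishes.

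Let $E_-$ be the fibre of $Y_-\to Y$ over $y$, and $N\subset X_-$ its preimage. Then $N$ is closed in $U$. Its complement $U_+$ is the disjoint union of $X_+$ and of the divisor $D=\{u=0\}$ lying over $C\cap Y^*$. By the exact sequences of local cohomology, it is enough to prove the vanishing of
\[
H^1(X_+,T)_k\qquad H^1_N(X_-,T)_k\qquad H^1_D(U_+,T)_k
\]

The tangent bundle of $X_\pm$ descends to a bundle $\mathcal{A}_\pm$ on $Y_\pm$, an extension of $T_{Y_\pm}$ by $\cO$. The first group is $H^1(Y_+,\mathcal{A}_+\otimes\cO(k))$. The second is $H^1_{E_-}(Y_-,\mathcal{A}_-\otimes\cO(-k))$, which is dual to $H^1(Y_-,\mathcal{A}_-^\vee\otimes\cO(k))$. The bundle $T_{Y_-}$ is self-dual, so both groups vanish by Lemmas~\ref{lem:structure}(2) and~\ref{lem:Bott}.

Near $D$ we have coordinates $u,v,z$ of weights $1,-1,0$, where $f,z$ are coordinates on $Y$. A section of $T(*D)/T$ is a sum of terms $u^{-i}v^j\varphi(z)\,\partial$, with $i\geq1$, $j\geq0$ and $\partial\in\{\partial_u,\partial_v,\partial_z\}$. All of these have weight at most $0$, so the third group vanishes too.
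\end{proof}

\section{Standard deformations}\label{sec:standard}

\subsection{Statement of purpose}

We put the description of Lemma~\ref{lem:structure} in families. We show that this produces every equivariant deformation over $\Delta$, and we determine which fibres are smooth. The family $\cY\to\fh$, its simultaneous resolution $\tcY$ and the partial resolutions $\cY_I$ are those of Appendix~\ref{sec:DuVal}.

\subsection{The construction}

\begin{setup}\label{setup}
Fix $w\in W$ and write $\fh_w=\Psi_w^\perp\subset\fh$. Let $B$ be a smooth germ, analytic or formal, and $h\colon B\to\fh_w$ a morphism. The maps $h$ and $w^{-1}h$ induce the same deformation $\cY_B$ of $Y$, and they land in $\Phi_I^\perp$ and $\Phi_J^\perp$. We get two partial resolutions of $\cY_B$:
\[
\cY_+=h^*\cY_I\qquad\cY_-=(w^{-1}h)^*\cY_J
\]
They carry divisorial sheaves $\cO(k)$ of classes $k\lambda$ and $k\mu$. On $\cY_B^\sm$ these restrict to $\cO(k\lambda)$ and $\cO(kw\mu)$. Assume given a section
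\[
F\in H^0\bigl(\cY_B^\sm,\cO(-\lambda-w\mu)\bigr)\qquad\text{with}\qquad F|_{Y^*}=f
\]
For $k\geq0$ set $\cR_{\pm k}=H^0(\cY_\pm,\cO(k))$. We regard $\cR=\bigoplus\cR_k$ as a space of functions on the conic bundle $uv=F$ over $\cY_B^\sm$.
\end{setup}

\begin{lem}\label{lem:standard}
$\cR$ is a finitely generated $\cR_0$-algebra, and $\Spec\cR\to B$ is an equivariant deformation of $X$.
\end{lem}

\begin{proof}
Take $a\in\cR_k$ and $b\in\cR_{-l}$, say with $k\geq l>0$. Then $a^lb^k$ is a function on $\cY_B^\sm$, so it lies in $\cR_0$ by normality. Therefore
\[
(ab)^k=a^{k-l}\cdot a^lb^k\in\cR_{k(k-l)}
\]
It follows that $ab$ has no poles on $\cY_+$, that is, $ab\in\cR_{k-l}$. So $\cR$ is an algebra. Its positive and negative halves are section rings of ample $\QQ$-Cartier divisors, hence finitely generated.

The families $\cY_\pm$ are locally trivial, so the sheaves $\cO(k)$ are flat over $B$ and restrict to $\cO_{Y_\pm}(k)$. By Lemma~\ref{lem:structure}(2), the $\cR_k$ are flat, commute with base change, and restrict to the $R_k$. The product restricts to that of $R$ because it does so over $Y^*$.
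\end{proof}

We call this the \emph{standard deformation} attached to $(w,h,F)$.

\begin{pro}\label{pro:all}
Let $\cX=\Spec\cR$ be an equivariant deformation of $X$ over the spectrum $S$ of a complete local domain with residue field $\CC$. There is a $w\in W$ such that, for every local morphism $\Delta\to S$, the pull-back of $\cX$ is the standard deformation attached to $(w,h,F)$ for some $h$ and $F$.
\end{pro}

\begin{proof}
Each $\cR_k$ is flat over $S$. So $\Spec\cR_0$ is a deformation of $Y$, induced by some $\varphi\colon S\to\fh/W$, and
\[
\cY_\pm=\Proj\bigoplus_{k\geq0}\cR_{\pm k}=\cX_\pm/\TT
\]
are deformations of $Y_\pm$. The spaces $\cX_\pm$ are smooth over $S$, and the action of a finite stabilizer on a slice can be linearized over $S$. Hence $\cY_\pm$ are locally trivial. Blowing up their singular sections repeatedly, we obtain two simultaneous minimal resolutions of $\Spec\cR_0$.

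By Theorem~\ref{thm:Brieskorn}(1), these resolutions correspond to lifts $h_\pm\colon S\to\fh$ of $\varphi$. The curves indexed by $I$ deform in the first one, so $h_+$ lands in $\Phi_I^\perp$ and $\cY_+=h_+^*\cY_I$. In the same way $\cY_-=h_-^*\cY_J$. Since $S$ is integral, $h_+=wh_-$ for some $w\in W$, and then $h_+$ lands in $\fh_w$.

Now pull back to $\Delta$ and put $h=h_+$. The classes of $\cO_{\cY_\pm}(1)$ are $\lambda$ and $\mu$, by Theorem~\ref{thm:Brieskorn}(3). The natural map $\cR_{\pm k}\to H^0(\cY_\pm,\cO(k))$ is a map of finite $\cR_0$-modules that are flat over $\Delta$. It is an isomorphism modulo $t$, hence an isomorphism. Over $\cY_\Delta^\sm$, the product $\cR_1\otimes\cR_{-1}\to\cR_0$ defines a section $F$, and $\cX$ has equation $uv=F$. Units on $Y$ lift to $\cR_0$, so we can choose the identifications of the sheaves $\cO(1)$ to be the given ones on the closed fibre. Then $F|_{Y^*}=f$.
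\end{proof}

\subsection{Smooth fibres}

Consider a geometric fibre $X_b\to Y_b$ of a standard deformation. The singular points of $Y_b$ correspond to the irreducible components $\Psi'$ of the system of roots orthogonal to $h(b)$. The fibre of $\cY_+$ is isomorphic to $Y_b$ over such a point if and only if $\Psi'\subset\Phi_I$. In general its singularities over the point have root system $\Psi'\cap\Phi_I$, and $\cO(1)$ has degree $(\overline\lambda,\beta)$ on an exceptional curve of class $\beta$. The same holds for $\cY_-$, with $w\Phi_J$ and $w\overline\mu$.

\begin{lem}\label{lem:smooth}
The fibre $X_b$ is smooth if and only if:
\begin{enumerate}[(i)]
\item The zero locus of $F$ on $Y_b^\sm$ is smooth, and its closure misses the singular points of $Y_b$;
\item Every $\Psi'$ is of one of the two kinds in Definition~\ref{dfn:admissible}(a).
\end{enumerate}
\end{lem}

\begin{proof}
Over $Y_b^\sm$ the equation is $uv=F$ and the statement is clear. We work over a neighbourhood of a singular point, and write $Y'$ for this germ and $Y'_\pm$ for its two partial resolutions.

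Assume that $X_b$ is smooth, and consider the closed orbit over the singular point. If its stabilizer is finite, then $Y'_+=Y'_-=Y'$ and $\Psi'$ is of the first kind. Otherwise the orbit is a fixed point, and we linearize the action there. The weights are coprime. They sum to zero, because $\Omega$ lifts to an invariant generator of the relative dualizing sheaf. They are not $(1,-1,0)$, since $Y'$ is singular. So up to sign they are $(a,b,-a-b)$, with $a,b$ positive and coprime. For this action on $\CC^3$:
\begin{itemize}
\item $Y'_-=Y'$ has type $\mathrm{A}_{a+b-1}$;
\item $Y'_+$ has a single exceptional curve $\PP(a,b)$, through points of types $\mathrm{A}_{a-1}$ and $\mathrm{A}_{b-1}$, and $\cO(1)$ has degree $\frac1{ab}$ on it.
\end{itemize}
Hence $\Psi'$ is of the second kind. In both cases there is no curve of fixed points, so $F$ has no zeros near the singular point.

Conversely assume (i) and (ii). On the punctured germ, $F$ identifies $\cO(w\mu)$ with the dual of $\cO(\lambda)$. So $X_b$ is determined over $Y'$ by $Y'_\pm$ and by either one of the two sheaves $\cO(1)$. If $\Psi'$ is of the first kind, its algebra of functions is $\bigoplus_{k\in\ZZ}\cO_{Y'}(k\lambda)$. Here $\lambda$ generates the local class group, as it does at the singular points of $Y_+$, so the spectrum is smooth.

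Let $\Psi'$ be of the second kind, say with $Y'_-=Y'$. The class group of $Y'_+$ is $\ZZ^2/\ZZ(a,b)$, and the class $(i,j)$ has degree $i/a-j/b$ on the exceptional curve. A class of degree $\frac1{ab}$ exists only if $a$ and $b$ are coprime, and then it is unique. The data are therefore those of $\CC^3$ with weights $(a,b,-a-b)$, and $X_b$ is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By openness of versality, $\Def X$ is regular at the points with smooth fibre, and hence so is its fixed locus $\Def^\TT X$. An arc in $\Def^\TT X$ that induces a smoothing thus lies on exactly one component. Every smoothing component contains such arcs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsc{Step 1: a smoothing has admissible $w$.} By Proposition~\ref{pro:all}, an equivariant smoothing is standard, attached to some $(w,h,F)$. Let $\Psi\supset\Psi_w$ be the set of roots that vanish identically on $h$. By Lemma~\ref{lem:smooth}(ii), $\Psi\subset\Phi_I\cup w\Phi_J$. So $\Psi=\Psi_w$ and condition (a) holds.

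By Lemma~\ref{lem:smooth}(i), the class $\lambda+w\mu$ is trivial in the local class group of every singular point of the generic fibre. Equivalently, its projection to the span of $\Psi$ lies in the root lattice $Q_\Psi$. This is condition (b).

By Lemma~\ref{lem:pic} we may now view $F$ as a section of $\cO(\nu_w)$ on $\cY_\Delta^\sm$. By Lemma~\ref{lem:M}(3) it lies in $h^*\cM(\nu_w)$. It restricts to $f$, whose divisor is $C$, so Lemma~\ref{lem:M}(1) gives $\nu_w^+\leq\gamma$. This is condition (c).

\smallskip

\textsc{Step 2: a component determines a double coset.} We first show that the smoothing determines $W_IwW_J$. The simultaneous minimal resolutions of $\cY_+$ and $\cY_-$ are intrinsic, and both have Picard group $P$. By Lemma~\ref{lem:pic}, restriction from the first one identifies $\Pic\cY_\Delta^\sm$ with $P/Q_\Psi$. Restriction from the second one is then the map
\[
P\to P/Q_\Psi\qquad\nu\mapsto w\nu
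\]
If $w'$ is another choice for $w$, then $w'w^{-1}$ acts trivially on $P/Q_\Psi$. Being orthogonal, it fixes $\Psi^\perp$ pointwise, so it belongs to the Weyl group $W_\Psi$. Condition (a) gives $W_\Psi\subset W_I\cdot wW_Jw^{-1}$, and hence $w'\in W_IwW_J$.

Proposition~\ref{pro:all}, applied to a component with its reduced structure, shows that one $w$ serves for all arcs in that component. We have thus defined a map from smoothing components to admissible double cosets.

\smallskip

\textsc{Step 3: the map is surjective.} Let $w$ be admissible. By (b) and Lemma~\ref{lem:pic}, we can identify $\cO(-\lambda-w\mu)$ with $\cO(\nu_w)$ on the smooth locus of $\cY$ over $\fh_w$. By (c) and Lemma~\ref{lem:M}(1), $f$ lifts to an element $F_0\in\cM(\nu_w)$. Choose generators $g_1,\dots,g_N$ of $\cM(\nu_w)$, and consider the standard deformation over $\fh_w\times\CC^N$ with
\[
F=F_0+\sum s_ig_i
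\]
For general $h\in\fh_w$, the roots orthogonal to $h$ are those of $\Psi_w$. By Lemma~\ref{lem:M}(2), $\cM(\nu_w)$ restricts to a line bundle on $Y_h$, generated by the $g_i$. By Bertini's theorem, for general $s$ the zero locus of $F$ is smooth and misses the singular points. The fibre is smooth by (a) and Lemma~\ref{lem:smooth}. So a general arc in $\fh_w\times\CC^N$ gives a smoothing with double coset $W_IwW_J$.

\smallskip

\textsc{Step 4: the map is injective.} Take two arcs in $\Def^\TT X$ that induce smoothings with the same double coset. In the proof of Proposition~\ref{pro:all}, $W_I$ fixes $h_+$ and $W_J$ fixes $h_-$, so any element of the double coset can be used as $w$. The smoothings are therefore attached to $(w,h_1,F_1)$ and $(w,h_2,F_2)$, with the same $w$.

Keep the notation of Step~3. By Step~1, $F_j$ lies in $h_j^*\cM(\nu_w)$. By Lemma~\ref{lem:M}(1), it agrees with $h_j^*F_0$ modulo $t$. Write
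\[
F_j=h_j^*F_0+t\sum_ia_{ij}g_i
\]
and lift the $a_{ij}$ to functions on the completion of $\cY\times\Delta$. The section $F_0+\sum_{i,j}t_ja_{ij}g_i$, where $a_{ij}$ is taken in the variable $t_j$, defines a standard deformation over the formal germ $B=\fh_w\times\Delta_{t_1}\times\Delta_{t_2}$. Our two smoothings are its restrictions to the arcs $(h_1(t),t,0)$ and $(h_2(t),0,t)$.

These arcs meet only at the reduced origin, so the two given maps to $\Def^\TT X$ glue to a map from their union. By versality, this map extends to $B$. As $B$ is irreducible, the two arcs lie on the same component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semifree}]
Here $\Psi_w=\varnothing$, and the first statement follows from Theorems~\ref{thm:main} and~\ref{thm:equivariant}. Let $\beta$ be a positive root with $s_\beta w>w$, and put $\nu=\lambda+w\mu$. Then $0<(w\mu,\beta)<(\nu,\beta)$. Hence
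\[
\lambda+s_\beta w\mu=\nu-(w\mu,\beta)\beta
\]
lies on the $\beta$-string between $\nu$ and $s_\beta\nu$. Strings in $\Pi(\gamma)$ are unbroken, so if $w$ is admissible then so is $s_\beta w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:topology}}\label{sec:topology}

In this section we work in the analytic category, with rational coefficients in cohomology.

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Take a smoothing as in Step~3 above. Its fibre $X_t$ is the conic bundle $uv=F$ over the Milnor fibre $Y_t$, and $\Gamma=\{F=0\}$. We get a fundamental system of neighbourhoods of $x$ by bounding the generators of nonzero weight by $\delta$, over a neighbourhood of $y$ that is small compared to $\delta$. Such a neighbourhood meets each conic in an annulus or a pair of crossing discs, onto which the conic retracts. So $M$ and $X_t$ have the same cohomology.

\smallskip

(1) The open set $\{u\neq0\}\subset X_t$ is a $\CC^\times$-bundle over $Y_t$ with Chern class $-\lambda\neq0$. By the Gysin sequence it has $b_1=0$ and $b_2=r-1$, and all its classes of degree $2$ come from $Y_t$. Its complement is a line bundle over $\Gamma$. Therefore $b_1(M)=0$ and
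\[
0\to H^0(\Gamma)\to H^2(X_t)\to\QQ^{r-1}\to0
\]
is exact. The fixed locus of $\TT$ is $\Gamma$, so $e(M)=e(\Gamma)$. As $M$ has no cohomology above degree $3$, this gives $b_3(M)$.

\smallskip

(2) Let $L$ be the link of $X$ and $s$ the number of branches of $C$. The open set $X_+$ is a $\CC^\times$-bundle over $\tY$. It has $b_1=0$, and its $H^2$ has dimension $r-1$ and is spanned by classes of divisors. By the proof of Lemma~\ref{lem:existence}, the complement of $X_+$ in $X\smallsetminus\{x\}$ consists of $r+s$ prime divisors. Hence $b_3(L)=b_2(L)=2r+s-1$. The exact sequence
\[
0\to H_4(M,L)\to H_3(L)\to H_3(M)\to H_3(M,L)
\]
shows that the radical of the intersection form has dimension $b_3(L)-b_2(M)=r+s-b_0(\Gamma)$. The rank is thus $b_1(\Gamma)-s+b_0(\Gamma)$. This is twice the total genus, because $\Gamma$ has $s$ boundary circles and no compact component.

\smallskip

(3) Put $\nu=(-\lambda-w\mu)^+$. After translating $h$ by an element of $W$, we can regard $F$ as a section of $\cO(\nu)$ on the simultaneous resolution. So $\Gamma$ is a smoothing of the divisor $\tC+Z$ on $\tY$, where $Z=\sum z_iE_i$ and $\sum z_i\alpha_i=\gamma-\nu$.

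Near its boundary, this family of curves is a trivial family of annuli. Glue in $s$ discs to obtain a flat family of compact curves, with closed fibre $\overline C+Z$. Then
\begin{align*}
e(\Gamma)+s=2\chi(\cO_{\overline C+Z})&=2\chi(\cO_{\overline C})-Z^2-2\,\tC\cdot Z\\
&=2\chi(\cO_{\overline C})+|\gamma-\nu|^2-2(\gamma,\gamma-\nu)\\
&=2\chi(\cO_{\overline C})+|\nu|^2-|\gamma|^2
\end{align*}
The curve $\overline C$ has $s$ rational components, so Milnor's formula gives $2\chi(\cO_{\overline C})=s+\sum_p(1-m_p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
For $w=1$ we have $Z=0$, and $\Gamma$ consists of $k=m+n$ discs. For $w\neq1$ we have $Z=nE$ and $e(\Gamma)=k-2mn$. For $1\leq j<n$, the kernel of $\cO_{\overline C+(j+1)E}\to\cO_{\overline C+jE}$ is $\cO_{\PP^1}(2j-k)$, which has no sections. The curve $\overline C+E$ is reduced and connected, so $h^0(\cO_{\overline C+Z})=1$. By semicontinuity $\Gamma$ is connected, and its genus is $(m-1)(n-1)$. Now apply Theorem~\ref{thm:topology}.
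\end{proof}

\appendix

\section{Divisor classes on deformations of Du Val singularities}\label{sec:DuVal}

\subsection{Known results}\label{sec:known}

If $\nu$ is dominant, then $\cO(\nu)$ is globally generated and $H^1(\tY,\cO(\nu))=0$, see~\cite{Lipman}. Also $H^1(\tY,T_{\tY}(-\log E))=0$, see~\cite{BW}.

Let $\fh$ be the germ of $P\otimes\CC$ at the origin. The next statement combines results of Brieskorn~\cite{Brieskorn}, Artin~\cite{Artin} and Reid~\cite{Reid}; see also~\cite{KM}.

\begin{thm}\label{thm:Brieskorn}
The base of the miniversal deformation of $Y$ is $\fh/W$. The pull-back $\cY\to\fh$ has a projective simultaneous minimal resolution $\tcY\to\cY$ with the following properties.
\begin{enumerate}[(1)]
\item Let $S$ be complete local and $\varphi\colon S\to\fh/W$ a morphism. Every simultaneous minimal resolution of the induced deformation is the pull-back of $\tcY$ by a lift of $\varphi$ to $\fh$.
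\item Let $h\in\fh$, and let $\Psi$ be the set of roots orthogonal to $h$. The singular points of $Y_h$ correspond to the irreducible components of $\Psi$. The exceptional curves correspond to the simple roots $\beta$ of $\Psi$, and $\cO(\nu)$ has degree $(\nu,\beta)$ on them.
\item After any base change to an analytic or complete local base, restriction to $\tY$ identifies the Picard group of $\tcY$ with $P$.
\item $W$ acts on $\cY$, trivially on the fibre $Y$. An element $w$ carries $\cO(\nu)|_{\cY^\sm}$ to $\cO(w\nu)|_{\cY^\sm}$.
\end{enumerate}
\end{thm}

Over $\Phi_I^\perp\subset\fh$, the curves indexed by $I$ deform. Contracting them gives a locally trivial deformation $\cY_I$ of $Y_I$.

\subsection{Two lemmas}

\begin{lem}\label{lem:pic}
Let $B$ be a smooth germ, $h\colon B\to\fh$ a morphism, and $\Psi$ the set of roots that vanish identically on $h$. For $\beta\in\Psi$, the bundle $\cO(\beta)$ is trivial on $\cY_B^\sm$. If $B=\Delta$, then $\Pic\cY_\Delta^\sm=P/Q_\Psi$.
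\end{lem}

\begin{proof}
The space $h^*\tcY$ is regular and contains $\cY_B^\sm$ as an open subset. The divisors in the complement are swept out by the exceptional curves of the general fibre. The one indexed by $\beta$ meets $\tY$ in the cycle of class $\beta$, so its line bundle is $\cO(-\beta)$.
\end{proof}

For $\nu\in P$ we write
\[
\cM(\nu)=H^0(\tcY,\cO(\nu))=H^0(\cY^\sm,\cO(\nu))
\]
The two groups are equal because $\tcY\to\cY$ is small.

\begin{lem}\label{lem:M}
For all $\nu\in P$:
\begin{enumerate}[(1)]
\item $\cM(\nu)$ is flat over $\fh$, and $\cM(\nu)\otimes\cO_Y$ injects into $H^0(Y^*,\cO(\nu))$. Let $g$ be a nonzero section on $Y^*$, and $\delta$ the class of the closure of its divisor in $\tY$. Then $g$ lies in the image if and only if $\nu^+\leq\delta$.
\item If $\nu$ is orthogonal to all roots that are orthogonal to $h\in\fh$, then $\cM(\nu)$ restricts to a line bundle on $Y_h$.
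\item Let $h\colon\Delta\to\fh$ be an arc, and assume that $\nu$ is orthogonal to all roots that vanish identically on $h$. Then $h^*\cM(\nu)=H^0(\cY_\Delta^\sm,\cO(\nu))$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Brieskorn}(4), the statements are unchanged when we move $\nu$ and $h$ by an element of $W$. So we may assume that $\nu$ is dominant. Then $H^1(\tY,\cO(\nu))=0$. It follows that $\cM(\nu)$ is flat, that its formation as a direct image from $\tcY$ commutes with base change, and that it restricts to $H^0(\tY,\cO(\nu))$ on $Y$.

Regard $g$ as a rational section of $\cO(\nu)$ on $\tY$, of order $z_i$ along $E_i$. Then $\nu=\delta-\sum z_i\alpha_i$, so $g$ is regular if and only if $\nu\leq\delta$. This proves (1).

A line bundle of degree zero on all exceptional curves over a rational singularity descends to a line bundle, which gives (2).

For (3), it suffices to show that $h^*\cM(\nu)$ has depth at least $2$ at all points outside $\cY_\Delta^\sm$. At the singular points of the generic fibre this follows from (2). At the closed point, $t$ is a nonzerodivisor on the module, and the quotient by $t$ is torsion-free over $\cO_Y$ by (1).
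\end{proof}

\end{document}
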